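\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\lt}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\W}{\mathscr{W}}

\begin{document}

\title[Resonance density of congruence surfaces]{A short proof of the density bounds for resonances of convex co-compact congruence surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a convex co-compact subgroup of $PSL_2(\Z)$ whose limit set has dimension $\delta$. Jakobson and Naud counted the resonances of its congruence cover of level $q$ in the box $\Re s\geq\sigma>\delta/2$, $|\Im s-T|\leq 1$, and saved a power of both $q$ and $T$ over $q^3T^\delta$. We give a short proof of their theorem. It rests on the mean value property and Schur's inequality, and yields the explicit bound $O(q^3T^\delta(q^2T)^{\delta-2\sigma+\epsilon})$ for every integer $q\geq1$. We also give a short proof of their lower bound in discs.
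\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

Sieving in the orbit of a thin group requires spectral estimates that hold uniformly over its congruence covers \cite{BGS}. This paper is about two such estimates, proved by Jakobson and Naud in \cite{JN}.

Let $\Gamma$ be a non-elementary, torsion-free, convex co-compact subgroup of $PSL_2(\Z)$. It is a free group, and we identify it with a fixed lift to $SL_2(\Z)$. For an integer $q\geq1$, put
$$\Gamma(q):=\{\gamma\in\Gamma:\gamma\equiv I \bmod q\},\qquad \G:=\Gamma/\Gamma(q),\qquad X_q:=\Gamma(q)\backslash\mathbb{H}^2.$$
Thus $|\G|\leq|SL_2(\Z/q\Z)|\leq q^3$. Let $\Lambda$ be the limit set of $\Gamma$. By \cite{Pat}, its Hausdorff dimension $\delta\in(0,1)$ is the exponent of convergence of the Poincar\'e series. The operator norm of a matrix satisfies $\|\gamma\|^2=e^{d(i,\gamma i)}$, so
\begin{equation}\label{poincare}
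\sum_{\gamma\in\Gamma}\|\gamma\|^{-2\beta}<\infty\qquad\text{for all }\beta>\delta.
\end{equation}

The resolvent $(\Delta-s(1-s))^{-1}:C_0^\infty(X_q)\to C^\infty(X_q)$ continues meromorphically to $\C$, see \cite{Bor}. Its poles, each repeated according to the rank of the residue, form the multiset $\mathcal R_q$ of \emph{resonances}. We count them with
\begin{align*}
\mathcal N_q(r)&:=\#\{s\in\mathcal R_q:|s|\leq r\},\\
\mathcal M_q(\sigma,T)&:=\#\{s\in\mathcal R_q:\sigma\leq\Re s\leq\delta,\ |\Im s-T|\leq1\}.
\end{align*}
The first estimate is a lower bound in discs.

\begin{thm}\label{lower}
There are $c,r_0>0$, depending only on $\Gamma$, such that $\mathcal N_q(r)\geq c\,|\G|\,r^2$ for all $q\geq1$ and $r\geq r_0$.
\end{thm}

For large primes $q$ one has $|\G|=q(q^2-1)$, see \cite{Gam}. Hence Theorem \ref{lower} contains \cite[Theorem 1.1]{JN}, where the radius carries an extra factor $(\log q)^\epsilon$. The form above is due to Pohl and Soares \cite{PS}, who also relate it to earlier bounds of Borthwick. The proof in \cite{JN} uses the wave trace formula. We use Lindel\"of's theorem on entire functions instead.

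Our main concern is the upper bound in boxes.

\begin{thm}\label{upper}
For every $\epsilon>0$ there is $C=C(\Gamma,\epsilon)$ such that for all integers $q\geq1$, all $T\geq1$ and all $\sigma\in(\delta/2,\delta]$,
$$\mathcal M_q(\sigma,T)\leq C\,q^3\,T^\delta\,(q^2T)^{\delta-2\sigma+\epsilon}.$$
\end{thm}

The main theorem of \cite{JN}, stated there for large primes, follows at once.

\begin{cor}[{\cite[Theorem 1.3]{JN}}]\label{JNthm}
There are negative, decreasing, strictly convex functions $\tau_1,\tau_2$ on $(\delta/2,\delta]$ and constants $m_0(\sigma)$ such that for all $q\geq1$ and $T\geq1$,
$$\mathcal M_q(\sigma,T)\leq m_0(\sigma)\,T^{\delta+\tau_1(\sigma)}q^{3+\tau_2(\sigma)}.$$
\end{cor}

\begin{proof}
Put $x=2\sigma-\delta$ and take $\epsilon=x^2/(1+x)$ in Theorem \ref{upper}. This gives the bound with $\tau_1=\frac1{1+x}-1$ and $\tau_2=2\tau_1$.
\end{proof}

For a fixed surface, the bound $O(T^\delta)$ was proved with transfer operators by Guillop\'e, Lin and Zworski \cite{GLZ}, and Naud \cite{Naud} found the first saving to the right of $\delta/2$. The exponent of $T$ in Theorem \ref{upper} is that of Dyatlov \cite{Dya}. It has since been improved, with deeper tools, by Cunningham \cite{Cun} and Soares \cite{Soa26}. In the level aspect, Pohl and Soares \cite{PS} extended Corollary \ref{JNthm} to all finite covers, and Lutsko \cite{Lut} obtained explicit savings for $L^2$-eigenvalues. To our knowledge the explicit joint bound of Theorem \ref{upper} is new, but our purpose is the simplicity of the proof.

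The outline of that proof is inherited. Combining Jensen's formula with a Hilbert--Schmidt norm that has no cross terms is the strategy of \cite{JN}, which builds on \cite{Naud}. Working within distance $1/T$ of $\Lambda$ goes back to \cite{GLZ}. Stopping words at a given size is an idea of Bourgain--Dyatlov \cite{BD} and Dyatlov--Zworski \cite{DZ}. It was applied to covers by Magee--Naud \cite{MN} and Calder\'on--Magee \cite{CM}.

The simplification lies in the central estimate, and has three parts.
\begin{itemize}
\item In \cite{JN,PS,Soa26} the transfer operator is moved to Bergman spaces that depend on $T$. This requires bounds on the size and number of the components of a neighbourhood of $\Lambda$. We keep one space of holomorphic functions, and replace each value $F(\gamma z)$ by an average over a small disc. The result is an explicit integral kernel whose terms have disjoint supports, and Schur's inequality bounds the eigenvalues. Neither components nor Bergman kernels appear.
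\item The girth lemma and the separation lemma of \cite{JN}, together with the argument combining them, are replaced by the subtraction of two fractions (Lemma \ref{sep}).
\item The only counting input is \eqref{poincare}. We need no topological pressure, Bowen formula or Patterson--Sullivan measure.
\end{itemize}

In \S2 we write the Selberg zeta function of $X_q$ as a determinant. Theorem \ref{lower} is proved in \S3 and Theorem \ref{upper} in \S4. These two sections are independent, and no result of \cite{JN} is assumed. Constants in $\ll$, $\asymp$ and $O(\cdot)$ depend only on $\Gamma$ and on any indicated parameters.

\section{Transfer operators and the zeta function of a congruence cover}

\subsection{Schottky discs}
By Button's theorem \cite{But}, $\Gamma$ is a classical Schottky group. This means that there are a set $\A$, consisting of $p\geq2$ free generators and their inverses, and open discs $\D_\alpha$, $\alpha\in\A$, in the Riemann sphere with the following properties. The discs are orthogonal to $\R\cup\{\infty\}$, their closures are disjoint, and $\alpha$ maps the complement of $\overline{\D_{\alpha^{-1}}}$ onto $\D_\alpha$.

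Some rational number lies outside all the closed discs. We move it to $\infty$ by a conjugation in $SL_2(\Z)$, which respects congruences. The $\D_\alpha$ are now Euclidean discs centred on $\R$. Let $U$ be their union. The limit set $\Lambda$ is a compact $\Gamma$-invariant subset of $U\cap\R$ that meets every $\D_\alpha$.

We identify elements of $\Gamma$ with reduced words in $\A$. For $\gamma=\alpha_1\cdots\alpha_n$ with $n\geq1$, put $U_\gamma:=U\setminus\D_{\alpha_n^{-1}}$. Then $\gamma$ maps $\overline{U_\gamma}\cup\{\infty\}$ into $\D_{\alpha_1}$. We write $c_\gamma$ for the lower left entry of $\gamma$.

\begin{lem}\label{mobius}
For $\gamma\neq I$ and $z\in U_\gamma$ we have $\gamma'(z)\notin(-\infty,0]$ and
$$|c_\gamma|\asymp\|\gamma\|,\qquad |\gamma'(z)|\asymp|\gamma z-\gamma\infty|\asymp\|\gamma\|^{-2},\qquad|\arg\gamma'(z)|\ll|\Im z|.$$
\end{lem}

\begin{proof}
Write $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. The points $\gamma\infty=a/c$ and $\xi:=\gamma^{-1}\infty=-d/c$ lie in the bounded set $U$. So $c$ is a non-zero integer, and $a$, $d$ and $b=(ad-1)/c$ are $O(|c|)$. The real point $\xi$ lies in the disc omitted from $U_\gamma$, so $|z-\xi|\asymp|\Re z-\xi|\asymp1$. The remaining claims follow from
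$$\gamma'(z)=\frac1{c^2(z-\xi)^2},\qquad\gamma z-\gamma\infty=\frac{-1}{c^2(z-\xi)}.$$
\end{proof}

\subsection{The determinant identity}
For $\Re s>\delta$, the Selberg zeta function of $X_q$ is the absolutely convergent product
$$Z_q(s):=\prod_{\mathcal C}\prod_{k\geq0}\bigl(1-e^{-(s+k)\ell(\mathcal C)}\bigr).$$
Here $\mathcal C$ runs over the primitive conjugacy classes of $\Gamma(q)$, and $\ell$ denotes translation length. We use three standard results.

\begin{enumerate}
\item[(A)] \emph{Zeros of $Z_q$} (\cite{PP,BJP}, \cite[Chapter 10]{Bor}). The function $Z_q$ is entire. Its zeros are the resonances, with their multiplicities, together with topological zeros of order $(2k+1)|\chi(X_q)|$ at $s=-k$, for $k=0,1,2,\dots$

\item[(B)] \emph{Trace of a contraction} (\cite{Rue}, \cite[Chapter 15]{Bor}). Let $\phi$ be a M\"obius map sending the closure of a disc $\D$ into $\D$, with fixed point $z_0\in\D$, and let $u$ be holomorphic near $\overline\D$. On square integrable holomorphic functions on $\D$, the operator $f\mapsto u\cdot(f\circ\phi)$ has trace $u(z_0)/(1-\phi'(z_0))$.

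\item[(C)] \emph{Determinants and eigenvalues} (\cite[Chapters 1--3]{Sim}). The Fredholm determinant is multiplicative, and holomorphic on holomorphic families of trace class operators. If $K$ is of trace class, with eigenvalues $\lambda_j$ and singular values $\mu_j$, then $\det(I-K)=\prod(1-\lambda_j)$ and $|\det(I-K)|\leq\prod(1+\mu_j)$. The eigenvalues of an integral operator with kernel $k\in L^2$ satisfy \emph{Schur's inequality} $\sum|\lambda_j|^2\leq\|k\|_{L^2}^2$.
\end{enumerate}
Eigenvalues are always non-zero and repeated according to algebraic multiplicity.

Let $\mathcal H$ be the Hilbert space of functions $F\in L^2(U\times\G)$ that are holomorphic in the first variable. The measure is area measure $m$ times counting measure. Put $\pi_s(I):=I$ and, for $\gamma\neq I$,
$$\pi_s(\gamma)F(z,g):=\begin{cases}\gamma'(z)^sF(\gamma z,\gamma g)&\text{if }z\in U_\gamma,\\0&\text{otherwise,}\end{cases}$$
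with the principal branch of the power. The congruence transfer operator of \cite{BGS,JN} is
$$\lt_s:=\sum_{\alpha\in\A}\pi_s(\alpha).$$
The chain rule for the powers holds on $\R$, where all derivatives are positive, and hence on each disc. Since $\alpha(U_\alpha)\subset\D_\alpha$, it gives
\begin{equation}\label{chain}
\pi_s(\alpha)\pi_s(\gamma)=\begin{cases}\pi_s(\gamma\alpha)&\text{if the word $\gamma\alpha$ is reduced,}\\0&\text{otherwise.}\end{cases}
\end{equation}

Shrink each $\D_\alpha$ about its centre by a fixed factor $\theta<1$, so that it still contains $\alpha(U_\alpha)$. Let $J$ be restriction to the smaller discs. Expanding in powers of the distance to the centres, that is, in Taylor series, shows that $J$ has singular values $\theta,\theta^2,\dots$, each repeated $2p|\G|$ times. By the change of variables $(z,g)\mapsto(\alpha z,\alpha g)$,
\begin{equation}\label{factor}
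\pi_s(\alpha)=E_{\alpha,s}J,\qquad\|E_{\alpha,s}\|\leq e^{O(1+|s|)},
\end{equation}
with $E_{\alpha,s}$ entire in $s$. So $\pi_s(\gamma)$ is an entire family of trace class operators for every $\gamma\neq I$.

The next identity is \cite[Proposition 2.3]{JN}. We include a proof.

\begin{propo}\label{det}
For all $q\geq1$ and $s\in\C$, we have $\det(I-\lt_s)=Z_q(s)$.
\end{propo}

\begin{proof}
By \eqref{chain}, $\lt_s^n$ is the sum of $\pi_s(\gamma)$ over the reduced words $\gamma=\alpha_1\cdots\alpha_n$. Split $\mathcal H$ according to the discs $\D_\alpha\times\{g\}$. A diagonal block of $\pi_s(\gamma)$ vanishes unless $\alpha=\alpha_1\neq\alpha_n^{-1}$ and $\gamma g=g$. In that case $\gamma$ has derivative $e^{-\ell(\gamma)}$ at its fixed point in $\D_\alpha$. So (B) gives
\begin{equation}\label{trace}
\Tr\lt_s^n=\sum_{(\gamma,g)}\frac{e^{-s\ell(\gamma)}}{1-e^{-\ell(\gamma)}},
\end{equation}
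summed over cyclically reduced $\gamma$ of length $n$ and $g\in\G$ with $\gamma g=g$.

Such a pair describes a closed path $g,\alpha_ng,\dots,\gamma g$ in the Cayley graph of $\G$, with a marked starting point and no backtracking, even at that point. The fundamental group of this graph is $\Gamma(q)$. Once the mark is forgotten, these paths therefore correspond bijectively to the non-trivial conjugacy classes of $\Gamma(q)$. The class of $(\gamma,g)$ is that of $\tilde g^{-1}\gamma\tilde g$, where $\tilde g\in\Gamma$ lifts $g$, so it has length $\ell(\gamma)$. If it is the $k$-th power of a primitive class, it comes from exactly $n/k$ pairs. Hence for $\Re s>\delta$,
$$\sum_{n\geq1}\frac1n\Tr\lt_s^n=\sum_{\mathcal C}\sum_{k\geq1}\frac1k\,\frac{e^{-sk\ell(\mathcal C)}}{1-e^{-k\ell(\mathcal C)}}=-\log Z_q(s),$$
with absolute convergence. The identity $\det(I-t\lt_s)=\exp(-\sum_n\frac{t^n}{n}\Tr\lt_s^n)$, valid for small $t$, thus extends to $t=1$. Analytic continuation in $s$ finishes the proof.
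\end{proof}

\section{Topological zeros and proof of the first theorem}

We show that the topological zeros cannot by themselves be the zeros of a function growing as slowly as $Z_q$. By Proposition \ref{det}, \eqref{factor} and (C),
\begin{equation}\label{growth}
\log|Z_q(s)|\leq2p|\G|\sum_{k\geq1}\log\bigl(1+e^{O(1+|s|)}\theta^k\bigr)\ll|\G|(1+|s|^2).
\end{equation}
This bound is also in \cite{PS}. At $s=1$ the terms of \eqref{trace} are positive, and their sum is at most $|\G|$ times the sum at level $1$. Therefore
\begin{equation}\label{atone}
\log Z_q(1)\geq|\G|\log Z_1(1).
\end{equation}

The next lemma is a quantitative form of Lindel\"of's theorem, proved by the Fourier method of \cite{RT}. See \cite{Chr} for related uses of entire function theory in Euclidean scattering.

\begin{lem}\label{lindelof}
Let $f$ be entire, with $f(0)=1$ and $\log|f(z)|\leq H(1+|z|^2)$. Then its zeros $z_j$ satisfy
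$$\sum_{r<|z_j|\leq r'}z_j^{-2}=O(H)\qquad(1\leq r<r'),$$
with an absolute implied constant.
\end{lem}

\begin{proof}
Let $b$ be the coefficient of $z^2$ in the Taylor series of $\log f$. Then
$$\frac2{\pi r^2}\int_0^{2\pi}\log|f(re^{it})|\,e^{-2it}\,dt=2b+\sum_{|z_j|\leq r}\Bigl(\frac1{z_j^2}-\frac{\bar z_j^2}{r^4}\Bigr).$$
Indeed, both sides are additive under products. If $f$ has no zeros in the closed disc, the identity follows from the Taylor series. If $f=1-z/z_0$ with $|z_0|\leq r$, expanding $\log|1-z_0/z|$ shows that both sides equal $-\bar z_0^2/r^4$.

Let $r\geq1$. By Jensen's formula, $f$ has $O(Hr^2)$ zeros in $|z|\leq r$, and $\log|f|$ has non-negative mean on $|z|=r$. So $\bigl|\log|f|\bigr|$ has mean $O(Hr^2)$ there. Thus $2b+\sum_{|z_j|\leq r}z_j^{-2}=O(H)$. Subtract this from the same estimate at $r'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
By \eqref{growth} and \eqref{atone}, the lemma applies to $f(z)=Z_q(1+z)/Z_q(1)$ with $H\ll|\G|$. Take $r\geq1$ and $r'=Br$ with $B\geq2$. Since $\chi(X_q)=(1-p)|\G|$, the topological zero at $z=-k$, $k\geq1$, has order at least $k|\G|$. These zeros contribute at least
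$$|\G|\sum_{r<k\leq Br}\frac1k\geq|\G|\log(B/2)$$
to the sum in the lemma. Each resonance in the annulus contributes at most $r^{-2}$ in modulus. Hence
$$r^{-2}\mathcal N_q\bigl((B+1)r\bigr)\geq|\G|\bigl(\log(B/2)-O(1)\bigr).$$
It remains to fix $B$ large in terms of $\Gamma$.
\end{proof}

\section{Averages over discs and proof of the second theorem}

\subsection{Stopping words at a given norm}
For $R\geq1$, let $\B(R)$ be the finite set of reduced words all of whose prefixes, including the word itself, have norm at most $R$. It contains $I$. Let $\W(R)$ be the set of reduced words $\gamma\alpha$ with $\gamma\in\B(R)$, $\alpha\in\A$ and $\|\gamma\alpha\|>R$. By submultiplicativity of the norm and \eqref{poincare},
\begin{equation}\label{count}
\|\gamma\|\asymp R\ \text{ for }\gamma\in\W(R),\qquad\#\W(R)\ll_\beta R^{2\beta}\ \text{ for }\beta>\delta.
\end{equation}
Define
$$\K_s:=\sum_{\gamma\in\W(R)}\pi_s(\gamma),\qquad\zeta(s):=\det(I-\K_s^2).$$
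The following factorization is known, see \cite{Soa23} and \cite[\S2.4]{Soa26}. By \eqref{chain}, the sum $\mathcal P_s:=\sum_{\gamma\in\B(R)}\pi_s(\gamma)$ satisfies $\lt_s\mathcal P_s=\mathcal P_s-I+\K_s$. Therefore
$$I-\K_s^2=(I-\lt_s)\,\mathcal P_s\,(I+\K_s).$$
Each factor is the identity plus an entire trace class family. So $\zeta$ is $Z_q$ times an entire function. By (A), \emph{every resonance is a zero of $\zeta$, with at least the same multiplicity.}

\subsection{Two geometric lemmas}

\begin{lem}\label{area}
For $T\geq1$ and $\beta>\delta$, the set $\{z\in\C:\dist(z,\Lambda)<1/T\}$ has area $O_\beta(T^{\beta-2})$.
\end{lem}

\begin{proof}
If $x\in\Lambda\cap\D_\alpha$, then $\alpha^{-1}x\in\Lambda\cap U_\alpha$. Iterating, we get an infinite reduced word whose non-empty prefixes $\gamma$ all satisfy $x\in\gamma(U_\gamma)$. One of them lies in $\W(\sqrt T)$, and for it $|x-\gamma\infty|\ll1/T$ by Lemma \ref{mobius}. By \eqref{count}, the set in question is therefore covered by $O_\beta(T^\beta)$ discs of radius $O(1/T)$.
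\end{proof}

The second lemma uses a congruence for traces familiar from Sarnak--Xue \cite{SX}.

\begin{lem}\label{sep}
There are $\kappa,q_0>0$, depending only on $\Gamma$, with the following property. If $q\geq q_0$ and $\gamma,\eta\in\W(R)$ are distinct and congruent modulo $q$, then
$$|\gamma z-\eta z|\geq\kappa\,q^2R^{-2}\qquad\text{for all }z\in U_\gamma\cap U_\eta.$$
\end{lem}

\begin{proof}
The matrix $\omega=\gamma^{-1}\eta$ is hyperbolic and congruent to $I$. So $2-\operatorname{tr}\omega=\det(\omega-I)$ is a non-zero multiple of $q^2$, and $\|\omega\|\gg q^2$. Subtracting the fractions $\gamma\infty$ and $\eta\infty$ and using Lemma \ref{mobius}, we get
$$|\gamma\infty-\eta\infty|=\frac{|c_\omega|}{|c_\gamma c_\eta|}\gg\frac{q^2}{R^2}.$$
By the same lemma, $\gamma z$ and $\eta z$ lie within $O(R^{-2})$ of $\gamma\infty$ and $\eta\infty$ respectively. The claim follows for large $q$.
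\end{proof}

\subsection{The eigenvalue estimate}
From now on $T\geq1$, and we take
$$R:=q\sqrt T,\qquad S(s):=\sum_j|\lambda_j(\K_s)|^2,$$
where $\lambda_j(\K_s)$ are the eigenvalues of $\K_s$ on $\mathcal H$. Since $R\geq q$, Lemma \ref{mobius} allows us to enlarge $q_0$ so that $|\gamma'|\leq1/2$ on $U_\gamma$ whenever $q\geq q_0$ and $\gamma\in\W(R)$.

\begin{propo}\label{key}
Let $\beta>\delta$ and $A>0$. For $q\geq q_0$ and $|s-iT|\leq A$,
$$S(s)\ll_{\beta,A}q^3\,T^\beta\,(q^2T)^{\beta-2\Re s}.$$
\end{propo}

\begin{proof}
Put
$$h:=\frac{\min\{1,\kappa,\dist(\Lambda,\partial U)\}}{T},\qquad\Omega:=\{z\in\C:\dist(z,\Lambda)<h\}\subset U.$$
Let $\gamma\in\W(R)$ and $z\in\Omega\cap U_\gamma$. Choose $x\in\Lambda$ with $|z-x|<h$. Then $x$ lies in the same Schottky disc as $z$, so $|\gamma z-\gamma x|<h/2$. Since $\gamma x\in\Lambda$, the open disc $D(\gamma z,h/2)$ is contained in $\Omega$.

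By the mean value property, $F(\gamma z,\gamma g)$ is the average of $F(\cdot,\gamma g)$ over this disc. So for $F\in\mathcal H$ and $z\in\Omega$,
$$\K_sF(z,g)=\sum_{g'\in\G}\int_\Omega k(z,g;z',g')\,F(z',g')\,dm(z'),$$
where
$$k(z,g;\,\cdot\,):=\frac4{\pi h^2}\sum_{\gamma\in\W(R):\ z\in U_\gamma}\gamma'(z)^s\;\mathbf 1_{D(\gamma z,h/2)\times\{\gamma g\}}.$$

Let $\widetilde\K$ be the operator on $L^2(\Omega\times\G)$ with kernel $k$. Restriction from $\mathcal H$ to $L^2(\Omega\times\G)$ intertwines $\K_s$ with $\widetilde\K$. It is injective, because the open set $\Omega$ meets every $\D_\alpha$. It therefore embeds $\ker(\K_s-\lambda)^n$ in $\ker(\widetilde\K-\lambda)^n$ for all $\lambda$ and $n$. Schur's inequality for $\widetilde\K$ now gives
$$S(s)\leq\|k\|_{L^2}^2.$$

For fixed $(z,g)$, the sets $D(\gamma z,h/2)\times\{\gamma g\}$ are pairwise disjoint. Indeed, if $\gamma\neq\eta$ and $\gamma g=\eta g$, then $\gamma\equiv\eta\bmod q$, and Lemma \ref{sep} gives $|\gamma z-\eta z|\geq\kappa/T\geq h$. Consequently
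$$\|k\|_{L^2}^2=\frac{4|\G|}{\pi h^2}\sum_{\gamma\in\W(R)}\int_{\Omega\cap U_\gamma}|\gamma'(z)^s|^2\,dm(z).$$
Here $|\Im z|<1/T$ and $|\Im s|\leq T+A$, so Lemma \ref{mobius} gives
$$|\gamma'(z)^s|=|\gamma'(z)|^{\Re s}\,e^{-(\Im s)\arg\gamma'(z)}\ll_AR^{-2\Re s}.$$
With \eqref{count} and Lemma \ref{area} we conclude that
$$S(s)\ll_{\beta,A}q^3\,T^2\cdot R^{2\beta}\cdot T^{\beta-2}\cdot R^{-4\Re s}.$$
Since $R^2=q^2T$, this is the claim.
\end{proof}

\subsection{Counting the zeros}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $0<\epsilon<1$. For any integer $n\geq1$, lifting functions from $X_q$ to its finite cover $X_{nq}$ is injective. It intertwines the resolvents for $\Re s>1$, and so for all $s$ by continuation. Comparing the ranks of the residues gives $\mathcal M_q\leq\mathcal M_{nq}$. Replacing $q$ by $nq$ with $n=n(\Gamma,\epsilon)$, we may thus assume that $q$ is large in terms of $\Gamma$ and $\epsilon$.

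From $\zeta(s)=\prod_j(1-\lambda_j(\K_s)^2)$ we obtain
\begin{equation}\label{twosides}
\log|\zeta(s)|\leq S(s),\qquad\text{and}\qquad\log|\zeta(s)|\geq-2S(s)\ \text{ if }S(s)\leq\tfrac12.
\end{equation}
Put $r=3/\epsilon$ and $w=\sigma+r+iT$. The box defining $\mathcal M_q(\sigma,T)$ lies in the disc $|s-w|\leq r+\epsilon/2$, because $\sqrt{r^2+1}\leq r+\epsilon/2$.

On the larger disc $|s-w|\leq r+\epsilon$ we have $\Re s\geq\sigma-\epsilon$ and $|s-iT|\leq2r+2$. There Proposition \ref{key}, with $\beta=\delta+\epsilon$, gives
$$S(s)\ll_\epsilon Q:=q^3\,T^\delta\,(q^2T)^{\delta-2\sigma+4\epsilon}.$$
At the centre we have $\Re w\geq3$ and $\beta\leq2$, so the same proposition gives $S(w)\ll_\epsilon q^3T^2(q^2T)^{-4}\leq q^{-5}$. As $q$ is large, $S(w)\leq1/2$, and in particular $\zeta(w)\neq0$. Jensen's formula and \eqref{twosides} now yield
$$\mathcal M_q(\sigma,T)\,\log\frac{r+\epsilon}{r+\epsilon/2}\leq\max_{|s-w|=r+\epsilon}\log|\zeta(s)|-\log|\zeta(w)|\ll_\epsilon Q.$$
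Replacing $\epsilon$ by $\epsilon/4$ completes the proof.
\end{proof}

\subsection{Concluding remarks}
Theorem \ref{upper} also recovers the particular exponents produced by the proof in \cite{JN}. The saving there, in each of $q$ and $T$, is at most $\epsilon_0|P(2\sigma)|$, where $P$ is the topological pressure. The constant $\epsilon_0$ satisfies $\epsilon_0\log(1/\bar\theta)<1$, where words of length $n$ have derivative $\gg\bar\theta^{\,n}$. This lower bound and $P(\delta)=0$ give $|P(2\sigma)|\leq(2\sigma-\delta)\log(1/\bar\theta)$. So that saving is strictly less than $2\sigma-\delta$.

When $\delta>1/2$, the choice $\sigma=1/2$, $T=1$ in Theorem \ref{upper} shows that $X_q$ has $O_\epsilon(q^{1+2\delta+\epsilon})$ eigenvalues below $1/4$.

\end{document}
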